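# The distribution of sums of four squares in spherical caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the representations of a large integer $n$ by a positive definite integral quadratic form in four variables, projected to the unit sphere. Kloosterman's method counts those in a spherical cap with error term $n^{3/4+\epsilon}$. Fomenko lowered the exponent to $1487/2000$ for sums of four squares in zones around a coordinate axis. We obtain the error term $n^{7/10+\epsilon}$ for every form, uniformly over all caps and all intersections of a bounded number of caps. For caps centred at a Diophantine direction we obtain $n^{2/3+\epsilon}$. The main tool is a theta function of large weight, essentially supported on the lattice points near a line.

## 1. Introduction

Let $\Lambda\subset\mathbf R^4$ be a lattice on which $|x|^2$ takes integer values. Every positive definite integral quaternary form arises in this way, and $\Lambda=\mathbf Z^4$ gives the sum of four squares. Fix an integer $M\ge1$ and a point $x_0\in\Lambda$, and for an integer $n\ge1$ put
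$$\mathcal E_n:=\{x\in x_0+M\Lambda:\ |x|^2=n\},\qquad r(n):=|\mathcal E_n|.$$
It is well known that $r(n)\ll n^{1+\epsilon}$.

Let $\mu$ be the rotation invariant probability measure on the unit sphere $S^3$. A *cap* with centre $v\in S^3$ is a set $\{\omega\in S^3:\omega\cdot v\ge a\}$ with $|a|\le1$. For $\Omega\subseteq S^3$ let
$$r(n,\Omega):=\left|\{x\in\mathcal E_n:\ x/\sqrt n\in\Omega\}\right|.$$
The estimation of
$$r(n,\Omega)-\mu(\Omega)r(n)\tag{1.1}$$
is a classical problem, studied for instance by Malyshev [Mal].

For caps, Kloosterman's form of the circle method together with Weil's bound shows that (1.1) is $O(n^{3/4+\epsilon})$, see [Mag]. In four variables this is also the exponent obtained in [Mag] for caps with a Diophantine centre. Fomenko [F] went below $3/4$ in one case. For $\mathbf Z^4$, odd $n$, and a fixed zone $|\omega_1|\le a$ around a coordinate axis, he proved that (1.1) is $O(n^{1487/2000})$. As far as we know, no exponent below $3/4$ has been obtained for arbitrary caps, for any form.

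We prove such a bound for every form. The exponent is also smaller than Fomenko's.

**THEOREM 1.1.** *Let $s\ge1$ and $\epsilon>0$. If $\Omega$ is an intersection of at most $s$ caps, then for every $n\ge1$*
$$r(n,\Omega)=\mu(\Omega)r(n)+O_{\Lambda,M,s,\epsilon}\left(n^{\frac7{10}+\epsilon}\right).$$

For odd $n$ there are at least $8n$ representations as a sum of four squares. Their normalized cap discrepancy is therefore $O(n^{-3/10+\epsilon})$, in place of $O(n^{-1/4+\epsilon})$.

More is true for most centres. Call $v\in S^3$ *Diophantine* if for every $\epsilon>0$
$$\operatorname{dist}(x,\mathbf Rv)\gg_{v,\epsilon}|x|^{-\frac12-\epsilon}\qquad(0\ne x\in\Lambda).\tag{1.2}$$
Almost every $v$ is Diophantine, by the Borel–Cantelli lemma.

**THEOREM 1.2.** *Let $v$ be Diophantine and $\epsilon>0$. For every cap $\Omega$ with centre $v$ and every $n\ge1$,*
$$r(n,\Omega)=\mu(\Omega)r(n)+O_{\Lambda,M,v,\epsilon}\left(n^{\frac23+\epsilon}\right).$$

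**REMARK 1.1.** We do not determine the optimal exponent in Theorem 1.1. It is at least $1/2$, since for $\mathbf Z^4$ the set $\mathcal E_n$ lies on at most $2\sqrt n+1$ parallel hyperplanes.

**REMARK 1.2.** The idea of the proof is as follows. The error in a cap with centre $v$ is a combination of the $n$th Fourier coefficients of theta series of many different weights. We raise all these series to a common weight and combine them into one function $\Theta$, to which only the lattice points close to the line $\mathbf Rv$ contribute appreciably. The error then becomes an inner product $(\Theta,W)$, where $W$ is a combination of Poincaré series. Deligne's theorem controls the norm of $W$.

The norm of $\Theta$ can be large, but only because of a few short lattice vectors, whose terms are concentrated high in the cusps. We remove these terms before applying Cauchy's inequality. Their contribution is computed in terms of Kloosterman sums, and the sum over the weights is evaluated exactly before Weil's bound is used.

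**REMARK 1.3.** Balancing Weil's bound for a short initial sum against a mean value estimate for the rest is the strategy of Iwaniec [I1] and of Luo and Sarnak [L-S] for the prime geodesic theorem. The exponent $7/10$ arises from the same optimization as in [L-S]. Petersson norms of theta series were estimated by counting lattice points in cylinders by Steiner [St], see also [K-N-S]. Lattice points near the axis of a cap also appear as the dual variables of the circle method in [Sa] and [B-K-S].

**REMARK 1.4.** Section 2 fixes the notations. Section 3 contains the basic decomposition, Lemma 3.3, and the theorems are deduced from it in Section 4. The facts needed about special functions and automorphic forms are proved in Sections 5 and 6.

## 2. Further notations

Implied constants may depend on $\Lambda$, $M$, $s$ and $\epsilon$, and on nothing else unless indicated. The value of $\epsilon$ may change from line to line. We assume that $n$ is large, and write $e(t)=e^{2\pi it}$ and $\tau=u+iy$ with $y>0$.

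Given $v\in S^3$, put $x_1=x\cdot v$ and $x'=x-x_1v$ for $x\in\mathbf R^4$. Let $U_l$ be the Chebyshev polynomial of the second kind, and abbreviate $U_l(x_1/|x|)$ to $U_l(x)$. Then $|U_l(x)|\le l+1$, the function $|x|^lU_l(x)$ is a harmonic polynomial, and the $U_l$ are orthonormal in $L^2(\mu)$. Put
$$Z_l:=\sum_{x\in\mathcal E_n}U_l(x).$$

Let $\Lambda^*=\{x:\ 2x\cdot z\in\mathbf Z\text{ for all }z\in M\Lambda\}$. This lattice contains $\Lambda$. For a function $\varphi$ on $\Lambda^*/M\Lambda$ and a homogeneous harmonic polynomial $P$ of degree $l$, let
$$\theta(\varphi,P)=\sum_{x\in\Lambda^*}\varphi(x)P(x)e(|x|^2\tau).$$
We use the classical transformation law ([Sch], [Bo, Theorem 4.1]) in the following form. For $\sigma\in SL(2,\mathbf Z)$,
$$\theta(\varphi,P)|_{l+2}\sigma=\theta(\varphi_\sigma,P),\tag{2.1}$$
where $\varphi_\sigma$ is independent of $P$ and $l$, and depends only on the class of $\sigma$ modulo an integer $N=N(\Lambda,M)$. We may assume that $N\ge3$ and that $N|x|^2\in\mathbf Z$ on $\Lambda^*$.

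From now on $\varphi$ is the characteristic function of $x_0+M\Lambda$, and $\Gamma=\Gamma(N)$. Let $\Sigma\subset SL(2,\mathbf Z)$ be a set containing the identity $I$ such that the points $\sigma\infty$, $\sigma\in\Sigma$, represent the cusps of $\Gamma$ once each. There is a fundamental domain of $\Gamma$ consisting of the zones $\sigma\{0\le u<N,\ y>1\}$, $\sigma\in\Sigma$, and of a central part contained in the union of the sets $\sigma\{0\le u<N,\ 1/2\le y\le1\}$.

For an integer $m\ge0$ and a matrix $\sigma$ with lower row $(c,d)$, write
$$F_\sigma(\tau)=\left(\frac{c\tau+d}{|c\tau+d|}\right)^{-m-2}F(\sigma\tau).$$
We say that $F$ has *unitary weight* $m+2$ if $F_\gamma=F$ for all $\gamma\in\Gamma$. For such functions, $(F,G)$ is the integral of $F\overline G\,y^{-2}du\,dy$ over the fundamental domain, and $\|F\|^2=(F,F)$. For holomorphic forms of weight $k$ put $\langle f,g\rangle=(y^{k/2}f,y^{k/2}g)$.

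Let $H_m$ and $L_j^{(\alpha)}$ be the Hermite and Laguerre polynomials ([Sz, Chapter V]). For $m=l+2j$ with $l,j\ge0$ put
$$\psi_m(t)=(2^mm!\sqrt\pi)^{-1/2}H_m(t)e^{-t^2/2},$$
$$w_l(t)=\left(\frac{j!}{(l+j+1)!}\right)^{1/2}t^{l/2+1}e^{-t/2}L_j^{(l+1)}(t).$$
We suppress the dependence of $w_l$ on $m$. For a holomorphic modular form $f=\sum_ha(h)e(h\tau)$ of weight $l+2$ for $\Gamma$, define
$$f^{[m]}(\tau):=\left(\frac{j!}{(l+j+1)!}\right)^{1/2}y^{l/2+1}\sum_ha(h)L_j^{(l+1)}(4\pi hy)e(h\tau).\tag{2.2}$$
Here and below $h$ runs over $N^{-1}\mathbf Z$. By Lemma 6.1, $f^{[m]}$ has unitary weight $m+2$ and $(f^{[m]})_\sigma=(f|\sigma)^{[m]}$. For a cusp form $f$ we normalize the Fourier coefficients by
$$f|\sigma=\sum_{h>0}\rho_{f,\sigma}(h)(4\pi h)^{l/2+1}e(h\tau),$$
so that
$$(f^{[m]})_\sigma=\sum_{h>0}\rho_{f,\sigma}(h)w_l(4\pi hy)e(hu).\tag{2.3}$$

We need two families of forms of weight $l+2$:
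$$\theta_l:=\sum_{x\in\Lambda^*}\varphi(x)(4\pi|x|^2)^{l/2}U_l(x)e(|x|^2\tau)\qquad(l\ge0),$$
$$P_l:=(4\pi n)^{l/2+1}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(c\tau+d)^{-l-2}e(n\gamma\tau)\qquad(l\ge1).$$
For $l\ge1$ both are cusp forms, and $\rho_{\theta_l,I}(n)=Z_l/(4\pi n)$. We write $\rho_{l,\sigma}$ for $\rho_{P_l,\sigma}$.

Finally, for $0<X\le n^{1/4}$ let
$$\mathcal X:=\{x\in\Lambda^*:\ 0<|x|\le X,\ |x'|\le\log n\}.$$
This set may be empty.

## 3. Basic lemmas

The main result of this section is Lemma 3.3. We begin with some elementary counting.

**LEMMA 3.1.** *Let $x$ run over $\Lambda^*$. Uniformly in $v\in S^3$, $Y>0$, $R\ge1$ and $h\ge0$,*
$$|\{x:\ 0<|x|\le Y,\ |x'|\le R\}|\ll YR^3,\tag{3.1}$$
$$\sum_{0<|x|\le Y}e^{-|x'|^2}\ll Y,\qquad\sum_{|x|>Y}\frac{e^{-|x'|^2}}{|x|^2}\ll\frac1Y,\tag{3.2}$$
$$\sum_{|x|^2=h}e^{-|x'|^2}\ll1.\tag{3.3}$$

*Proof.* The set in (3.1) is empty unless $Y\gg1$. In that case the bound follows by packing disjoint balls of fixed radius into a cylinder. Dyadic summation gives (3.2). A point with $|x|^2=h$ and $|x'|\le R$ lies within $2R$ of $\pm\sqrt h\,v$, so there are $O(R^3)$ such points. This gives (3.3). ∎

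**LEMMA 3.2.** *Let $K\ge1$ be an integer and $m\in\{K^2,K^2+1\}$. With the numbers $\beta_l$ of Lemma 5.2, put*
$$\Theta:=\sum_{0\le l\le m,\ l\equiv m\,(2)}\beta_l\,\theta_l^{[m]}.$$
*Then*
$$\Theta_\sigma(\tau)=y\sum_{x\in\Lambda^*}\varphi_\sigma(x)\Phi_x(y)e(|x|^2u),\qquad\Phi_x(y):=\psi_m(\sqrt{4\pi y}\,x_1)e^{-2\pi y|x'|^2}.\tag{3.4}$$
*Let $\Theta_\sigma^{\mathcal Y}$ denote the part of this sum with $x\in\mathcal Y$.*

*(i) The integral of $|\Theta_\sigma|^2y^{-2}$ over $0\le u<N$, $1/2\le y\le1$ is $O(1)$.*

*(ii) If $\mathcal Y=\Lambda^*\setminus(\mathcal X\cup\{0\})$, the integral of $|\Theta_\sigma^{\mathcal Y}|^2y^{-2}$ over $0\le u<N$, $y>1$ is $O(K/X)$.*

*(iii) If $v$ is Diophantine and $\mathcal Y=\Lambda^*\setminus\{0\}$, the latter integral is $O_v(K^\epsilon)$.*

*Proof.* Formula (3.4) follows from (2.1), (2.2) and Lemma 5.2 with $\xi=\sqrt{4\pi y}\,x$.

For $y\ge1/2$ and any $\mathcal Y$, Parseval's formula, Cauchy's inequality and (3.3) give
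$$\frac1{y^2}\int_0^N|\Theta_\sigma^{\mathcal Y}|^2du\ll\sum_{x\in\mathcal Y}\psi_m(\sqrt{4\pi y}\,x_1)^2e^{-2\pi y|x'|^2}.$$
For $x\ne0$, let $I(x)$ be the integral over $y\ge1/2$ of the term belonging to $x$. In this range $e^{-2\pi y|x'|^2}\le e^{-2|x'|^2}e^{-2y|x'|^2}$. Lemma 5.3 and partial integration give
$$I(x)\ll e^{-2|x'|^2}\min\left(\frac K{x_1^2},\frac1{K|x'|^2}\right)\ll e^{-2|x'|^2}\frac K{|x|^2}.\tag{3.5}$$
By (3.2), the points with $|x|>K$ therefore contribute $O(1)$ to each of the three integrals.

For (i), Lemma 5.3 shows that each $x$, including $x=0$, contributes $O(K^{-1}e^{-|x'|^2})$. The sum over $|x|\le K$ is $O(1)$ by (3.2).

For (ii), the points with $|x|>X$ contribute $O(K/X)$ by (3.5) and (3.2). Those with $|x'|>\log n$ contribute $O(Ke^{-\log^2n})$, which is also $O(K/X)$.

For (iii), the points with $|x|\le K$ and $|x'|>1$ contribute $O(1)$ by (3.5) and (3.2). We claim that for $0<\delta\le1$
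$$|\{x\in\Lambda^*:\ 0<|x|\le K,\ |x'|\le\delta\}|\ll_vK^{1+2\epsilon}\delta^2.\tag{3.6}$$
Condition (1.2) holds also on $\Lambda^*$, since a multiple of $\Lambda^*$ lies in $\Lambda$. Add the origin to the set in (3.6), and let $z$ be the difference of two distinct points. Then $2\delta\ge|z'|\gg_v|z|^{-1/2}K^{-\epsilon}$, so $|z|\ge D$ with $D\asymp_v\delta^{-2}K^{-2\epsilon}$. If $D\ge4$, then $|z_1|\ge D/2$, and the set has $O(K/D)$ nonzero points. If $D<4$, the same bound follows from (3.1). This proves (3.6).

By (3.5) and (3.6), each range $\delta/2<|x'|\le\delta$ with $|x|\le K$ contributes $O_v(K^{2\epsilon})$. By (1.2), only $O_v(\log2K)$ dyadic ranges are nonempty. ∎

**LEMMA 3.3.** *Let $B_1,\dots,B_K$ be complex numbers, and put*
$$\mathcal B:=\left(\sum_{l=1}^K\frac{|B_l|^2}{l+1}\right)^{1/2}.$$
*For every $v\in S^3$ and $0<X\le n^{1/4}$,*
$$\sum_{l=1}^KB_lZ_l=\mathcal M+O\left(n^{\frac12+\epsilon}\mathcal B\left(K^{3/2}+K^2X^{-1/2}+KX\right)\right),\tag{3.7}$$
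*where*
$$\mathcal M:=\sum_{\sigma\in\Sigma}\sum_{x\in\mathcal X}\varphi_\sigma(x)\sum_{l=1}^KB_lU_l(x)\overline{\rho_{l,\sigma}(|x|^2)}.$$
*If $v$ is Diophantine, then*
$$\sum_{l=1}^KB_lZ_l\ll_vn^{\frac12+\epsilon}K^{\frac32+\epsilon}\mathcal B.\tag{3.8}$$

*Proof.* We may treat even and odd $l$ separately. Let $m\in\{K^2,K^2+1\}$, and let $l$ run over $1\le l\le K$ with $l\equiv m\pmod2$. Put
$$W:=\sum_l\alpha_lP_l^{[m]},\qquad\alpha_l:=\frac{(l+1)\overline{B_l}}{N\beta_l}.$$
By Lemma 6.1, forms raised from different weights are orthogonal, and $(\theta_l^{[m]},P_l^{[m]})=NZ_l/(l+1)$. Hence
$$(\Theta,W)=\sum_lB_lZ_l.$$
Lemma 5.2 gives $\alpha_l\ll K^{3/2}|B_l|$. So by (6.3),
$$\|W\|^2=\sum_l|\alpha_l|^2\|P_l^{[m]}\|^2\ll n^{1+\epsilon}K^3\mathcal B^2.\tag{3.9}$$

We now compute $(\Theta,W)$ on the fundamental domain. The central part contributes $O(\|W\|)$ by Lemma 3.2 (i). In each cuspidal zone we insert (3.4). The term $x=0$ contributes nothing, since $W_\sigma$ has no constant term. The other terms with $x\notin\mathcal X$ contribute $O((K/X)^{1/2}\|W\|)$ by Lemma 3.2 (ii).

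Let $x\in\mathcal X$ and $h=|x|^2$. By (2.3), its contribution from the zone of $\sigma$ is
$$N\varphi_\sigma(x)\int_1^\infty y\Phi_x(y)\overline{V(y)}\,\frac{dy}{y^2},\qquad V(y):=\sum_l\alpha_l\rho_{l,\sigma}(h)w_l(4\pi hy).\tag{3.10}$$
Lemma 5.1 and (6.2) show that
$$\int_0^\infty|V(y)|^2\frac{dy}{y^2}=\sum_l|\alpha_l|^2\,\frac{4\pi h|\rho_{l,\sigma}(h)|^2}{l+1}\ll n^\epsilon\|W\|^2.$$
Also $\int_0^1\Phi_x(y)^2dy\ll1/K$ by Lemma 5.3. We can therefore extend the integral in (3.10) to $(0,\infty)$ with an error $O(n^\epsilon K^{-1/2}\|W\|)$. By (3.1), the sum of these errors is $O(n^\epsilon XK^{-1/2}\|W\|)$.

By Lemma 5.2,
$$y\Phi_x(y)=\frac1{4\pi h}\sum_{l'}\beta_{l'}U_{l'}(x)w_{l'}(4\pi hy),$$
where $0\le l'\le m$ and $l'\equiv m\pmod2$. So by Lemma 5.1 the completed form of (3.10) equals
$$N\varphi_\sigma(x)\sum_l\frac{\beta_l\overline{\alpha_l}}{l+1}U_l(x)\overline{\rho_{l,\sigma}(h)}=\varphi_\sigma(x)\sum_lB_lU_l(x)\overline{\rho_{l,\sigma}(h)}.$$
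These terms add up to $\mathcal M$. The total error is
$$\ll n^\epsilon\|W\|\left(1+(K/X)^{1/2}+XK^{-1/2}\right),$$
and (3.7) follows from (3.9).

If $v$ is Diophantine, we apply Cauchy's inequality to all the nonzero terms in the cuspidal zones. Lemma 3.2 (i) and (iii) give $(\Theta,W)\ll_vK^\epsilon\|W\|$, which proves (3.8). ∎

## 4. Proof of the theorems

For $\zeta\in\mathbf R^4$ put
$$E(\zeta):=\sum_{x\in\mathcal E_n}e^{i\zeta\cdot x/\sqrt n}-r(n)\int_{S^3}e^{i\zeta\cdot\omega}d\mu(\omega).$$
We first estimate $E$ on average along a ray. Three classical identities for Bessel functions are needed ([W, §11.5, §11.41, §13.42]). The first is the plane wave expansion
$$e^{it\cos\phi}=\sum_{l\ge0}b_l(t)U_l(\cos\phi),\qquad b_l(t):=2i^l(l+1)\frac{J_{l+1}(t)}t.\tag{4.1}$$
The second is Gegenbauer's addition theorem: for $t,z>0$ and $\varpi^2=t^2+z^2-2tz\cos\phi$,
$$\frac2{tz}\sum_{l\ge0}(l+1)J_{l+1}(t)J_{l+1}(z)U_l(\cos\phi)=\frac{J_1(\varpi)}{\varpi}.\tag{4.2}$$
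The third is the orthogonality relation
$$\int_0^\infty J_{l+1}(t)J_{l'+1}(t)\frac{dt}t=\frac{\delta_{ll'}}{2(l+1)}\qquad(l\equiv l'\bmod2).\tag{4.3}$$

**LEMMA 4.1.** *Let $T:=1+|\zeta|\le n^{1/3}$. Then*
$$\int_1^2|E(\lambda\zeta)|\,d\lambda\ll n^\epsilon\left(n^{5/8}T^{1/4}+n^{1/4}T^{3/2}\right).\tag{4.4}$$
*If $\zeta\in\mathbf Rv$ with $v$ Diophantine, the integral is $O_v(n^{1/2+\epsilon}T^{1/2})$.*

*Proof.* We may write $\zeta=Av$ with $A>0$ and $v\in S^3$. Let $K=\lceil20(T+\log n)\rceil$. Since $|J_{l+1}(t)|\le(t/2)^{l+1}/(l+1)!$, we have
$$\sum_{l>K}(l+1)|b_l(t)|\ll n^{-10}\qquad(0<t\le2A).\tag{4.5}$$
Choose a measurable function $g$ with $|g|=1$ and $g(\lambda)E(\lambda\zeta)=|E(\lambda\zeta)|$. By (4.1) and (4.5),
$$\int_1^2|E(\lambda\zeta)|\,d\lambda=\sum_{l=1}^KB_lZ_l+O(1),$$
where
$$B_l:=\int_1^2g(\lambda)b_l(\lambda A)\,d\lambda=\frac{2i^l(l+1)}A\int_A^{2A}g(t/A)J_{l+1}(t)\frac{dt}t.$$
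Bessel's inequality for the system (4.3), applied to each parity, gives $\mathcal B\ll1/A$. Also $\mathcal B\le1$, because $\sum_l|b_l(t)|^2=1$. Thus
$$\mathcal B\ll1/T.\tag{4.6}$$
The Diophantine case now follows from (3.8).

In the general case we use (3.7) with
$$X:=T^{3/2}n^{-1/4}.$$
Then $X\le\min(T,n^{1/4})$, so by (4.6) the error term in (3.7) is
$$\ll n^{\frac12+\epsilon}\left(TX^{-1/2}+X\right)=n^\epsilon\left(n^{5/8}T^{1/4}+n^{1/4}T^{3/2}\right).$$

It remains to estimate $\mathcal M$. For $x\in\mathcal X$ we have $|x|^2<n$, so we may insert the formula of Lemma 6.3. Its Kloosterman sums do not depend on $l$. The sum over $l$ therefore has the form
$$G_\pm(t,z):=\sum_{l=1}^K(\pm i)^lb_l(t)U_l(x)J_{l+1}(z),\qquad t=\lambda A,\quad z=\frac{4\pi\sqrt n\,|x|}c.$$
We claim that
$$G_\pm(t,z)\ll z(1+|t-z|)^{-3/2}.\tag{4.7}$$
Since $(-1)^lU_l(x)=U_l(-x)$, formula (4.2) evaluates the sum over all $l\ge0$ as $zJ_1(\varpi)/\varpi$ with some $\varpi\ge|t-z|$. This satisfies (4.7), as $J_1(\varpi)/\varpi\ll(1+\varpi)^{-3/2}$. The term $l=0$ is $O(z(1+t)^{-3/2}(1+z)^{-3/2})$, which is admissible. The terms $l>K$ give $O(zn^{-10})$, by (4.5) and $|J_{l+1}(z)|\le z$. This too is admissible, since $|t-z|\ll n$. The claim is proved.

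Treating $z\le4T$ and $z>4T$ separately, we deduce that
$$\int_1^2|G_\pm(\lambda A,z)|\,d\lambda\ll\frac zT\left(1+\frac zT\right)^{-3/2}.$$
Put $C=\sqrt n\,|x|/T$, so that $1\ll C\ll n$. By Lemma 6.3, the contribution of $x$ to $\mathcal M$ is
$$\ll\frac nT\sum_{c\ge1}\frac{\kappa(c)}{c^2}\left(1+\frac Cc\right)^{-3/2}\ll\frac{n^{1+\epsilon}}{TC^{1/2}}=\frac{n^{\frac34+\epsilon}}{(T|x|)^{1/2}}.$$
Summing over $x\in\mathcal X$ with (3.1), we get
$$\mathcal M\ll n^{\frac34+\epsilon}(X/T)^{1/2}=n^{\frac58+\epsilon}T^{1/4}.$$
This proves (4.4). ∎

*Proof of Theorem 1.1.* Write the characteristic function of $\Omega$ as $\prod_{i=1}^s\chi_i(\omega\cdot v_i)$, where $v_i\in S^3$ and $\chi_i$ is the characteristic function of a subinterval of $[-1,1]$.

Let $T_0\ge2$. The construction of Beurling and Selberg ([V]) gives integrable functions $\chi_i^-\le\chi_i\le\chi_i^+$ with
$$\int_{\mathbf R}(\chi_i^+-\chi_i^-)\ll\frac1{T_0},\qquad\chi_i^\pm(\xi)=\int_{-T_0}^{T_0}\widehat\chi_i^\pm(t)e^{it\xi}dt.$$
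Comparison with the Fourier transform of $\chi_i$ shows that $\widehat\chi_i^\pm(t)\ll1/(1+|t|)$. In particular $\chi_i^\pm\ll\log T_0$. Evaluating the $i$th function at $\omega\cdot v_i$, put
$$\Psi^+:=\prod_i\chi_i^+,\qquad\Psi^-:=\Psi^+-\sum_i(\chi_i^+-\chi_i^-)\prod_{k\ne i}\chi_k^+.$$
By telescoping, $\Psi^-\le\mathbf 1_\Omega\le\Psi^+$. The distribution of $\omega\cdot v_i$ under $\mu$ has bounded density, so
$$\int_{S^3}(\Psi^+-\Psi^-)\,d\mu\ll\frac{\log^sT_0}{T_0}.$$
With $\zeta(t)=\sum_it_iv_i$, it follows that
$$r(n,\Omega)-\mu(\Omega)r(n)\ll\frac{n^{1+\epsilon}\log^sT_0}{T_0}+\int_{[-T_0,T_0]^s}|E(\zeta(t))|\prod_i\frac{dt_i}{1+|t_i|}.$$

For $1\le\lambda\le2$, the substitution $t\to\lambda t$ bounds the last integral by $2^s$ times the same integral with $E(\lambda\zeta(t))$ in place of $E(\zeta(t))$. Averaging over $\lambda$, we obtain
$$r(n,\Omega)-\mu(\Omega)r(n)\ll\log^sT_0\left(\frac{n^{1+\epsilon}}{T_0}+\sup_{t\in[-T_0,T_0]^s}\int_1^2|E(\lambda\zeta(t))|\,d\lambda\right).\tag{4.8}$$
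Take $T_0=n^{3/10}$. Since $|\zeta(t)|\le sT_0$, both terms in (4.4) are $O(n^{7/10+\epsilon})$, and the theorem follows. ∎

*Proof of Theorem 1.2.* Use (4.8) with $s=1$ and $T_0=n^{1/3}-1$, together with the Diophantine case of Lemma 4.1. ∎

## 5. Lemmas on special functions

In this section $m=l+2j=l'+2j'$, with all four integers $l,j,l',j'$ nonnegative.

**LEMMA 5.1.** *We have*
$$\int_0^\infty w_l(t)w_{l'}(t)\frac{dt}{t^2}=\frac{\delta_{ll'}}{l+1}.$$

*Proof.* The polynomial $L=L_j^{(l+1)}$ is orthogonal to all polynomials of degree less than $j$ with respect to $t^{l+1}e^{-t}dt$. If $l<l'$, the integrand is a constant multiple of
$$t^{l+1}e^{-t}L(t)\cdot t^{j-j'-1}L_{j'}^{(l'+1)}(t).$$
The last factor is a polynomial of degree $j-1$, so the integral vanishes.

If $l=l'$, we apply the same orthogonality to $(L(t)-L(0))/t$, and then use $L=\sum_{i\le j}L_i^{(l)}$. This gives
$$\int_0^\infty t^le^{-t}L(t)^2dt=L(0)\int_0^\infty t^le^{-t}L(t)\,dt=\binom{l+j+1}j\,l!.$$
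Multiplying by $j!/(l+j+1)!$, we get $1/(l+1)$. ∎

**LEMMA 5.2.** *For $\xi\in\mathbf R^4$ (at $\xi=0$ by continuity),*
$$\psi_m(\xi_1)e^{-|\xi'|^2/2}=\sum_{l+2j=m}\beta_lU_l(\xi)\frac{w_l(|\xi|^2)}{|\xi|^2},$$
*where*
$$\beta_l:=(-1)^j(l+1)\left(\frac{m!}{\sqrt\pi\,2^m\,j!\,(l+j+1)!}\right)^{1/2}.$$
*If $m\in\{K^2,K^2+1\}$ and $l\le K$, then $|\beta_l|\gg(l+1)K^{-3/2}$.*

*Proof.* The binomial theorem gives
$$(2\cos\phi)^m=\sum_{l+2j=m}\left(\binom mj-\binom m{j-1}\right)U_l(\cos\phi).$$
In terms of the harmonic polynomials $Y_l=|\xi|^lU_l(\xi)$, this says that
$$(2\xi_1)^m=\sum_{l+2j=m}\frac{m!\,(l+1)}{j!\,(l+j+1)!}|\xi|^{2j}Y_l.$$
Apply $e^{-\Delta/4}$, where $\Delta$ is the Euclidean Laplacian. The left-hand side becomes $H_m(\xi_1)$. Since $\Delta(|\xi|^{2j}Y_l)=4j(j+l+1)|\xi|^{2j-2}Y_l$, the explicit formula for the Laguerre polynomials gives
$$e^{-\Delta/4}(|\xi|^{2j}Y_l)=(-1)^jj!\,L_j^{(l+1)}(|\xi|^2)Y_l.$$
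Multiplying by $(2^mm!\sqrt\pi)^{-1/2}e^{-|\xi|^2/2}$, we obtain the identity.

Finally,
$$\beta_l^2=\frac{(l+1)^2}{\sqrt\pi\,(m+1)}\,2^{-m}\binom{m+1}j.$$
For $l\le K$ we have $|j-(m+1)/2|\le\sqrt m$, so $2^{-m}\binom{m+1}j\gg m^{-1/2}$ by Stirling's formula. ∎

**LEMMA 5.3.** *Let $m\in\{K^2,K^2+1\}$. For every real $a$ and $Y>0$,*
$$\int_0^Y\psi_m(\sqrt{4\pi y}\,a)^2dy\ll\min\left(\frac YK,\frac K{a^2}\right).$$

*Proof.* We have $\int\psi_m^2=1$ and $\int t^2\psi_m^2=m+1/2$. Hence
$$\int_{\mathbf R}|t|\psi_m(t)^2dt\le(m+1/2)^{1/2}.$$
Put $F=(\psi_m')^2+(2m+1-t^2)\psi_m^2$. The Hermite differential equation gives $F'=-2t\psi_m^2$, and $F$ vanishes at infinity. So $F\le(m+1/2)^{1/2}$, and therefore $\psi_m(t)^2\le1/K$ for $|t|\le K$. Together with $\int\psi_m^2=1$, this gives $\int_0^Z\psi_m^2\le Z/K$ for every $Z>0$.

For $a\ne0$ put $Z=\sqrt{4\pi Y}\,|a|$. The integral in the lemma equals
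$$\frac1{2\pi a^2}\int_0^Zt\,\psi_m(t)^2dt\ll\frac1{a^2}\min\left(\frac{Z^2}K,K\right),$$
as required. The case $a=0$ follows from $\psi_m(0)^2\le1/K$. ∎

## 6. Lemmas on automorphic forms

The statements in this section are standard. We include the arguments because uniformity in the weight is essential.

**LEMMA 6.1.** *Let $f$ be a holomorphic modular form of weight $l+2$ for $\Gamma$, let $g$ be a cusp form of weight $l'+2$, and let $m=l+2j=l'+2j'$. Then $f^{[m]}$ has unitary weight $m+2$, we have $(f^{[m]})_\sigma=(f|\sigma)^{[m]}$, and*
$$(f^{[m]},g^{[m]})=\begin{cases}\langle f,g\rangle/(l+1)!&\text{if }l=l',\\0&\text{if }l\ne l'.\end{cases}$$
*If $f$ is a cusp form and $l\ge1$, then*
$$(f^{[m]},P_l^{[m]})=\frac{4\pi nN}{l+1}\rho_{f,I}(n).\tag{6.1}$$

*Proof.* Let $\mathbf R=2i\partial_\tau+k/y$ and $\mathbf L=-2iy^2\partial_{\bar\tau}$ be the Maass operators on forms of weight $k$. They raise and lower the weight by $2$, commute with the slash action, and $-\mathbf L$ is adjoint to $\mathbf R$ (see [Bu, §2.1]). Starting from weight $l+2$, induction on $j$ gives
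$$\mathbf R^je(h\tau)=j!\,y^{-j}L_j^{(l+1)}(4\pi hy)e(h\tau),\qquad\mathbf L\mathbf R^jf=-j(l+j+1)\mathbf R^{j-1}f.$$
Thus $f^{[m]}=(j!\,(l+j+1)!)^{-1/2}y^{m/2+1}\mathbf R^jf$, which proves the transformation rules.

To compute the inner product, move the higher of the two powers of $\mathbf R$ to the other side. There are no boundary terms, since $g$ is cuspidal. The result follows from the second formula above and the fact that $\mathbf L$ annihilates holomorphic functions.

Unfolding gives $\langle f,P_l\rangle=4\pi nN\,l!\,\rho_{f,I}(n)$, which proves (6.1). ∎

**LEMMA 6.2.** *Let $f$ be a cusp form of weight $l+2$ for $\Gamma$, with $l\ge1$. Uniformly in $l$, $m$, $\sigma$ and $h>0$,*
$$h|\rho_{f,\sigma}(h)|^2\ll h^\epsilon(l+1)\|f^{[m]}\|^2.\tag{6.2}$$
*Moreover,*
$$\|P_l^{[m]}\|^2\ll\frac{n^{1+\epsilon}}{l+1}.\tag{6.3}$$

*Proof.* Since $\Gamma$ is normal in $SL(2,\mathbf Z)$, we may take $\sigma=I$. For integers $\nu\ge1$ put $a_f(\nu)=\sqrt\nu\,\rho_{f,I}(\nu/N)$. By Lemma 6.1 we have to show that
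$$\sum_f|a_f(\nu)|^2\ll\frac{\nu^\epsilon}{l!},\tag{6.4}$$
where $f$ runs over a basis of cusp forms that is orthonormal for $\langle\ ,\ \rangle$. Indeed, the left-hand side is the squared norm of the functional $f\mapsto a_f(\nu)$.

Integration over the zone $y>1$ gives, for any cusp form $f$ and $h=\nu/N$,
$$\langle f,f\rangle\ge4\pi|a_f(\nu)|^2\int_{4\pi h}^\infty t^le^{-t}dt\ge4\pi e^{-4\pi h}\,l!\,|a_f(\nu)|^2.$$
This proves (6.4) for $\nu\mid N^2$.

The map $f\mapsto f(N\tau)$ identifies our space with $\bigoplus_{\chi\bmod N}S_{l+2}(\Gamma_0(N^2),\chi)$, and preserves the inner product up to a scalar. By newform theory ([Mi, §4.6]), the space is an orthogonal sum of subspaces indexed by newforms $g$. On the subspace of $g$ we have a Dirichlet convolution $a_f=c_f*\lambda_g$, where $c_f$ is supported on the divisors of $N^2$ and $\lambda_g$ is the sequence of normalized Hecke eigenvalues.

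We have $\lambda_g(1)=1$, and by Deligne's theorem [D], $|\lambda_g(\nu)|$ is at most the number of divisors of $\nu$. In particular, the Dirichlet inverse of $\lambda_g$ is $O(1)$ on the divisors of $N^2$. Solving for $c_f$, we get on each subspace
$$|a_f(\nu)|\ll\nu^\epsilon\sum_{q\mid N^2}|a_f(q)|.$$
Taking a basis adapted to this decomposition, we deduce (6.4) for every $\nu$.

For (6.3), take $f=P_l$ in (6.1) and apply (6.2). ∎

**LEMMA 6.3.** *For $l\ge1$ and $0<h\ne n$,*
$$\rho_{l,\sigma}(h)=\frac{2\pi}N\sqrt{\frac nh}\sum_\pm(\pm i)^{-l-2}\sum_{c\ge1}\frac{S_{\pm\sigma}(h;c)}cJ_{l+1}\left(\frac{4\pi\sqrt{nh}}c\right),$$
*with numbers $S_{\pm\sigma}(h;c)$ independent of $l$. Their maximal modulus $\kappa(c)$, taken over $h$, $\sigma$ and the sign, satisfies*
$$\sum_{c\le C}\kappa(c)\ll n^\epsilon C^{\frac32+\epsilon}.$$

*Proof.* The form $P_l|\sigma$ is a sum over $\Gamma_\infty\backslash\Gamma\sigma$. Matrices with $c=0$ contribute only to the frequency $n$. We replace each matrix with $c<0$ by its negative, which lies in $\Gamma(-\sigma)$. The usual computation ([I2, §3.2]) then gives the formula, with the following sums.

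Let $\sigma=\begin{pmatrix}a_0&b_0\\c_0&d_0\end{pmatrix}$. Then $S_\sigma(h;c)=0$ unless $c\equiv c_0\pmod N$, and in that case
$$S_\sigma(h;c)=\sum_{a,d}e\left(\frac{na+hd}c\right).$$
The sum is over $a,d\bmod Nc$ with $a\equiv a_0$, $d\equiv d_0\pmod N$ and $ad\equiv1+b_0c\pmod{Nc}$.

Write $Nc=q_1q_2$, where $(q_2,N)=1$ and every prime factor of $q_1$ divides $N$. The sum factors by the Chinese remainder theorem. The factor modulo $q_1$ has at most $Nq_1$ terms, since $ad\equiv1\pmod{q_1/N}$. The factor modulo $q_2$ is a classical Kloosterman sum. Weil's bound therefore gives
$$\kappa(c)\ll q_1\,q_2^{\frac12+\epsilon}(n,q_2)^{1/2}.$$
Since $\sum_{q\le Q}(n,q)^{1/2}\ll n^\epsilon Q$, we obtain
$$\sum_{c\le C}\kappa(c)\ll n^\epsilon C^{\frac32+\epsilon}\sum_{q_1}q_1^{-1/2}.$$
The last sum is at most $\prod_{p\mid N}(1-p^{-1/2})^{-1}$. ∎
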